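\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\n}{\mathfrak n}
\newcommand{\z}{\mathfrak z}
\newcommand{\fv}{\mathfrak v}
\newcommand{\h}{\mathfrak h}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fe}{\mathfrak e}
\newcommand{\s}{\mathfrak s}
\newcommand{\m}{\mathfrak m}
\newcommand{\w}{\mathfrak w}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Iaut}{I^{aut}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
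\DeclareMathOperator{\tr}{tr}

\title{ISOMETRIES OF PSEUDORIEMANNIAN\\ NILPOTENT LIE GROUPS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly when every isometry of a pseudoriemannian 2-step
nilpotent Lie group with nondegenerate center is affine. There are two
obstructions, and one of them can occur even when the commutator is
nondegenerate.

In Lorentzian signature we allow any step and any center. The uniqueness
theorem of Wolf and Wilson holds if and only if an explicit subspace,
attached to a central null vector, is zero. When it is not zero, either a
Minkowski factor splits off or this subspace is the unipotent radical of
the isotropy group.
\end{abstract}

\section{Introduction}

A Riemannian nilpotent Lie group can be recovered from its metric. By the
work of Wolf \cite{Wo} and Wilson \cite{Wi}, it is the only simply
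transitive nilpotent group of isometries, and the isotropy group consists of
automorphisms. Cordero and Parker \cite{CP} took up the indefinite 2-step
case. They compared the isometry group $I(N)$ with the subgroup $\Iaut(N)$
generated by left translations and isometric automorphisms, and found groups
with degenerate center for which the two differ. They also asserted that the
two agree when the center is nondegenerate \cite[Cor.\,5.5]{CP}.

Del Barco and Ovando \cite{BO} refuted that assertion with a Lorentzian
metric on $\R\times H_3$. They proved it when the eigenvalues of the Ricci
operator separate the center from its complement, and in particular for
groups of pseudo-$H$-type. The isometry groups have been computed in
dimension 4 \cite{Su}, and the isometric automorphisms of naturally reductive
Lorentzian 2-step groups are described in \cite{LRV}. We know of no earlier
necessary and sufficient condition in arbitrary dimension, even for
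Lorentzian metrics. We give two here.

\medskip
Throughout, $N$ is a simply connected nilpotent Lie group with Lie algebra
$\n$, center $\z\subseteq\n$, and a left-invariant pseudoriemannian metric
$\ip{\,}{}$. A map is \emph{affine} if it is an isomorphism followed by a left
translation. Thus $\Iaut(N)$ is the group of affine isometries, and it is the
normalizer of the left translations in $I(N)$. We write $\fd$ for the algebra
of skewadjoint derivations of $\n$. Lorentzian metrics have signature
$(-+\cdots+)$; reversing the sign does not change the isometries.

Section~\ref{defs} defines the algebraic invariants and gives examples.
Section~\ref{kill} contains a test, valid for every step, signature, and
center, of whether all Killing fields are affine.

Section~\ref{nondeg} treats 2-step groups with nondegenerate center in any
signature. Theorem~\ref{A} says that $I(N)=\Iaut(N)$ if and only if $\n$ has
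no \emph{root} and no nonzero \emph{prolongation}. This is the exact form of
\cite[Cor.\,5.5]{CP}, and it covers all components of $I(N)$. The example of
\cite{BO} has a root. We construct one with a nonzero prolongation in which
$[\n,\n]=\z$ is nondegenerate.

Section~\ref{lor} treats all Lorentzian nilpotent groups. Theorem~\ref{B}
decides when the theorem of Wolf and Wilson holds. When it fails, the theorem
gives the isotropy group up to a compact factor, which we do not compute in
general. For degenerate centers in the remaining signatures we have only the
infinitesimal test of Section~\ref{kill}.

\medskip
We recall the results that will be used. The first is due to Wolf and Wilson,
and appears in this form in \cite[Thm.\,1.2]{KL}.

\begin{theorem}\label{wolf}
An isometry between connected nilpotent Lie groups with left-invariant
Riemannian metrics is affine. In particular, a flat one is abelian.
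\end{theorem}

Let $H$ be the real algebraic subgroup of $O(\n)$ that fixes the curvature
tensor $R$ and all $\nabla^kR$ at $1\in N$, and let $\h$ be its Lie algebra.
As the metric is analytic and $N$ is simply connected, we have the following
\cite[Ch.\,VI, \S\S6--7]{KN}.

\begin{theorem}\label{analytic}
The group $H$ consists of the differentials of the local isometries fixing
$1$. The map $K\mapsto(\nabla K)_1$ identifies the Killing fields on $N$
vanishing at $1$ with $\h$. If $N$ is geodesically complete, then $H$ is the
isotropy group of $I(N)$ at $1$.
\end{theorem}

Guediri \cite{G} proved that $N$ is complete when it is 2-step, and that it
need not be in general. We also use Wu's decomposition theorem \cite{Wu}: a
complete, simply connected manifold with a parallel nondegenerate
distribution is the product of a leaf of that distribution and a leaf of its
orthogonal complement. From Mostow \cite{Mo} we use that a real algebraic
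subgroup of $O(\n)$ is the semidirect product of a reductive group and its
unipotent radical, and that a reductive one is stable under some Cartan
involution of $O(\n)$.

Finally, we record some elementary consequences of nilpotency. A subalgebra
of codimension one contains $[\n,\n]$. If $[x,y]\in\R y$, then $[x,y]=0$. If
$\ad_x$ induces a skewadjoint map on a subquotient with a definite inner
product, that map is zero. Every weight of a finite-dimensional complex
$\n$-module has an eigenvector.

\section{Definitions and Examples}\label{defs}

For $x,y\in\n$ write $\Lambda_xy=\nabla_xy$. Then $\Lambda_x\in\so(\n)$,
$\Lambda_xy-\Lambda_yx=[x,y]$, and
\begin{equation}\label{koszul}
2\ip{\Lambda_xy}{w}=\ip{[x,y]}{w}-\ip{[y,w]}{x}+\ip{[w,x]}{y}.
\end{equation}

Suppose first that $N$ is 2-step and $\z$ is nondegenerate. Put
$\fv=\z^\perp$, and define $J_z\in\so(\fv)$ for $z\in\z$ by
$\ip{J_zx}{y}=\ip{z}{[x,y]}$. Elements of $\fd$ preserve $\z$ and $\fv$.

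\begin{definition}
A \emph{root} is a nonzero linear form $\lambda:\z\to\C$ that vanishes on
$[\n,\n]$ and satisfies $J_zk=\lambda(z)k$ for some $0\ne k\in\fv_\C$ and all
$z\in\z$. A \emph{prolongation} is a linear map $B:\z\to\fv$ for which there
is a linear $\theta:\fv\to\fd$ with
\begin{equation}\label{prol}
\theta_xy-\theta_yx=B[x,y],\qquad \theta_xz=[Bz,x]
\qquad(x,y\in\fv,\ z\in\z).
\end{equation}
\end{definition}

These are the equations of Tanaka's first prolongation of $(\n,\fd)$
\cite{T}, which is used for isometries of Carnot groups in \cite{LO}. Since
$\theta_x$ is skewadjoint, every prolongation satisfies
\begin{equation}\label{JB}
J_zBz=0\qquad(z\in\z).
\end{equation}

Now suppose instead that $N$ is Lorentzian, of any step. For a null vector
$u\neq0$ and $e\in u^\perp$, the \emph{null rotation} $T_e\in\so(\n)$ is
\[ T_ex=\ip xu e-\ip xe u. \]
It depends only on the class of $e$ in the Euclidean space $\s=u^\perp/\R u$.
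If $C\in\so(\n)$ and $Cu=cu$, then $[C,T_e]=T_{Ce}+cT_e$.

\begin{definition}
A \emph{ray} is a nonzero, null, central vector $u$ orthogonal to $[\n,\n]$.
Then $\s$ is a nilpotent Lie algebra. Let $\s_0$ be the space of its central
elements that are orthogonal to $[\s,\s]$. Choose $x_0$ with $\ip{x_0}u=1$,
and define $\Phi:\s_0\to\s$ by
\[ \ip{\Phi e}{y}=\ip{[x_0,y]}{e}+\ip{[e,y]}{x_0}\qquad(y\in u^\perp). \]
The \emph{wave space} $E(u)$ is the largest subspace $E\subseteq\s_0$ with
$\Phi E\subseteq E$.
\end{definition}

The map $\Phi$ does not depend on $x_0$ or on the representatives of $e$ and
$y$. By \eqref{koszul}, a ray satisfies $\Lambda_xu=0$ and $\Lambda_u=0$.

\begin{example}\label{exL}
Let $x_0,u$ be null with $\ip{x_0}u=1$, and let the other basis vectors below
be orthonormal and orthogonal to both. In each case $u$ is a ray.
\begin{enumerate}
\item[(a)] $[e_1,e_2]=u$. This is the example of \cite{BO}. Its center is
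nondegenerate and $i\ip{u}{\cdot}$ is a root. Here $\Phi e_1=e_2$,
$\Phi e_2=-e_1$, and $E(u)=\s$.
\item[(b)] $[x_0,e_i]=e_{i+1}$ for $1\le i<r$. This algebra is $r$-step,
$\Phi e_1=0$, $\Phi e_{i+1}=e_i$, and $E(u)=\s$. The case $r=2$ is the last
example in \cite[\S5]{CP}.
\item[(c)] $[y_1,y_2]=w$ and $[x_0,y_1]=z$. The center is degenerate and all
rays are multiples of $u$. Here $\s_0=\R z$ and $\Phi z=y_1$, so $E(u)=0$.
\end{enumerate}
\end{example}

\begin{example}\label{ex40}
We construct a nonzero prolongation with $[\n,\n]=\z$ nondegenerate. Let
$\fe=\so(4)\ltimes\R^4$, which is perfect and has trivial center. Write the
elements of the coadjoint module $X=\fe^*$ as
$x=(\xi,\eta)\in\bigwedge^2\R^4\oplus\R^4$. Up to a sign convention, a
translation $p$ acts by $(\xi,\eta)\mapsto(p\wedge\eta,0)$. Define
\[ m(x_1,x_2,x_3)=\xi_1\wedge\eta_2\wedge\eta_3+\xi_2\wedge\eta_3\wedge\eta_1
-2\,\xi_3\wedge\eta_1\wedge\eta_2\ \in\ \textstyle\bigwedge^4\R^4=\R. \]
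This form is skew in $x_1,x_2$. Because $1+1-2=0$, it is $\fe$-invariant and
its cyclic sum vanishes. If $m(\cdot,\cdot,x_3)=0$, then $x_3=0$. Hence the
elements $m(x,y)=m(x,y,\cdot)$ span $X^*=\fe$.

Let $\fv=X\oplus\fe$, and let $\z=\fe'\oplus X'$ be a second copy. Give each
the inner product defined by the dual pairing, and let $\n=\fv\oplus\z$ be the
orthogonal sum. The nonzero brackets are
\[ [x,y]=m(x,y)',\qquad [b,x]=(b\cdot x)'\qquad(x,y\in X,\ b\in\fe). \]
As $\fe$ is perfect and centerless, $\z$ is both the center and the
commutator of $\n$. The signature is $(20,20)$.

Put $Bb'=b$ and $BX'=0$. Put $\theta_b=0$. For $x\in X$, let $\theta_x$ vanish
on $\fe\oplus X'$, map $X$ into $\fe$, and satisfy
\[ \ip{\theta_xy}{w}=-m(y,w,x),\qquad \theta_xb'=(b\cdot x)'
\qquad(y,w\in X). \]
Then $\theta_x$ is skewadjoint, and \eqref{prol} holds because the cyclic sum
of $m$ vanishes. The derivation identity for $\theta_x$ is trivial except on
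pairs $y,w\in X$. There both sides lie in $X'$. Pairing with $c'\in\fe'$ and
using $\ip{b\cdot x}{c}=-\ip{c\cdot x}{b}$ turns the identity into
\[ -m(y,w,c\cdot x)=m(y,c\cdot w,x)+m(c\cdot y,w,x), \]
which is the invariance of $m$. So $B$ is a prolongation.
\end{example}

\section{Killing Fields}\label{kill}

The first two lemmas adapt to Lie groups the description of Killing fields
by Nomizu \cite{No} and Singer \cite{Si}. For $A\in\so(\n)$ and $x\in\n$, put
\[ A_x=[A,\Lambda_x]-\Lambda_{Ax}\in\so(\n). \]
From $\Lambda_xy-\Lambda_yx=[x,y]$ we obtain
\begin{equation}\label{dA}
A[x,y]-[Ax,y]-[x,Ay]=A_xy-A_yx.
\end{equation}
A trilinear form that is symmetric in its first two arguments and skew in its
last two is zero. So \eqref{dA} determines the map $x\mapsto A_x$ among linear
maps $\n\to\so(\n)$. In particular, $A\in\fd$ if and only if all $A_x$ vanish.

\begin{lemma}\label{singer}
If $P\in H$, then $P\Lambda_{P^{-1}x}P^{-1}-\Lambda_x\in\h$. If $A\in\h$,
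then $A_x\in\h$.
\end{lemma}

\begin{proof}
For $S=\nabla^kR$ we have $\nabla_xS=\Lambda_x\cdot S$. Since $P$ fixes $S$
and $\nabla S$, it follows that
$(P\Lambda_{P^{-1}x}P^{-1})\cdot S=\Lambda_x\cdot S$. For the second
statement, take $P=\exp tA$ and differentiate.
\end{proof}

We regard vector fields as functions $K:N\to\n$ by left translation, and
write $xK$ for the derivative along the left-invariant field $x$. By
\eqref{koszul}, Killing's equation is
\begin{equation}\label{keq}
\ip{xK}{x}=\ip{[K,x]}{x}\qquad(x\in\n).
\end{equation}
The group $N$ acts on the space $\fg$ of Killing fields by
$(g\cdot K)(g')=K(g^{-1}g')$. Identifying $y\in\n$ with the field
$g\mapsto\Ad(g^{-1})y$, we have $\fg=\n\oplus\h$. The derived action is
\begin{equation}\label{mod}
x\cdot y=[x,y],\qquad x\cdot A=-Ax-A_x.
\end{equation}
Indeed, evaluation at $1$ gives $x\cdot A=-Ax-\theta_x$ for some
$\theta_x\in\h$. The $\n$-component of
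$[x,y]\cdot A=x\cdot(y\cdot A)-y\cdot(x\cdot A)$ is \eqref{dA} with
$\theta_x$ in place of $A_x$, so $\theta_x=A_x$. The $\h$-component is
\begin{equation}\label{coc}
A_{[x,y]}=(A_x)_y-(A_y)_x.
\end{equation}

\begin{lemma}\label{build}
Let $\fp\subseteq\so(\n)$ be a subspace such that every $A\in\fp$ satisfies
$A_x\in\fp$ and \eqref{coc} for all $x,y\in\n$. Then $\fp\subseteq\h$.
\end{lemma}

\begin{proof}
By \eqref{dA} and \eqref{coc}, the formulas \eqref{mod} make $\n\oplus\fp$ an
$\n$-module, and hence an $N$-module. Let $\pi$ be the projection onto $\n$.
For $A\in\fp$ put $K(g)=\pi(g^{-1}\cdot A)$. If $g^{-1}\cdot A=y+C$, then
$K(g)=y$ and $(xK)(g)=[y,x]+Cx$. So \eqref{keq} holds. Also $K(1)=0$ and
$(\nabla K)_1=A$.
\end{proof}

\begin{proposition}\label{test}
For any $N$, we have $\h=\fd$ if and only if both of the following hold.
\begin{enumerate}
\item[(i)] There is no pair of a nonzero linear form $\lambda:\n\to\C$
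vanishing on $[\n,\n]$ and a nonzero $k\in\n_\C$ such that
$\lambda(x)\ip kx=\ip{[k,x]}{x}$ for all $x\in\n$.
\item[(ii)] If $A\in\so(\n)$ has $A_x\in\fd$ for all $x\in\n$ and $A_x=0$ for
all $x\in[\n,\n]$, then $A\in\fd$.
\end{enumerate}
Moreover, {\rm(i)} holds if and only if $\n$ acts nilpotently on $\fg$.
\end{proposition}

\begin{proof}
An eigenvector of weight $-\lambda$ in $\fg_\C$ is a Killing field of the form
$K(g)=e^{\lambda(\log g)}k$. For such a field, \eqref{keq} is the equation in
(i). This proves the last statement.

If $\h=\fd$, the action \eqref{mod} is nilpotent, so (i) holds.
Lemma~\ref{build} with $\fp=\fd+\R A$ gives (ii). Conversely, suppose that (i)
holds and $\h\ne\fd$. Engel's theorem for $\fg/(\n\oplus\fd)$ gives
$A\in\h\setminus\fd$ with all $A_x\in\fd$. By \eqref{coc}, $A_{[x,y]}=0$, so
(ii) fails.
\end{proof}

\section{Nondegenerate Center}\label{nondeg}

In this section $N$ is 2-step and $\z$ is nondegenerate. The signature is
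arbitrary. Since $N$ is complete, $H$ is the isotropy group.

\begin{theorem}\label{A}
We have $I(N)=\Iaut(N)$ if and only if $\n$ has no root and no nonzero
prolongation. If either exists, then $\dim I(N)>\dim\Iaut(N)$.
\end{theorem}

\begin{proof}
We first show that the solutions of the equation in
Proposition~\ref{test}(i) correspond to the roots. Split $x$, $k$, and
$\lambda$ along $\fv\oplus\z$. The right side of the equation is
$\ip{J_{x_\z}k_\fv}{x_\fv}$, which is bilinear in $(x_\fv,x_\z)$. Therefore
one of $\lambda_\fv,k_\fv$ is zero, and so is one of $\lambda_\z,k_\z$. If
$k_\fv=0$, the right side vanishes identically, which is impossible for
nonzero $\lambda$ and $k$. So $k_\fv\neq0$, and then $\lambda_\fv=0$,
$\lambda_\z\ne0$, and $k_\z=0$. The equation now reads $J_zk=\lambda(z)k$.
Conversely, each root gives a solution. Thus a root forces $\h\ne\fd$.

Next let $B\ne0$ be a prolongation. Extend it to the element $A\in\so(\n)$
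that maps $\fv$ into $\z$. Comparing \eqref{prol} with \eqref{dA} gives
$A_x=\theta_x$ for $x\in\fv$ and $A_z=0$ for $z\in\z$. As $A$ does not
preserve $\z$, it is not a derivation. So Proposition~\ref{test}(ii) fails,
and again $\h\ne\fd$.

From now on assume that there is no root and no nonzero prolongation. The map
equal to $-1$ on $\fv$ and $1$ on $\z$ is an isometric automorphism. Hence
$\h=\h^+\oplus\h^-$, where $\h^+$ preserves $\fv$ and $\z$ and $\h^-$
interchanges them. For $A\in\h^\pm$, $z\in\z$, and $y\in\fv$, we have
$A_z\in\h^\pm$ and $A_y\in\h^\mp$. Equation \eqref{dA} gives
\begin{equation}\label{even}
C_yz=C_zy\qquad(C\in\h^+,\ y\in\fv,\ z\in\z).
\end{equation}

Suppose $\h^-\neq0$. By \eqref{mod} and Proposition~\ref{test}, the operators
$A\mapsto A_z$ on $\h^-$ commute and are nilpotent. Choose $0\ne A\in\h^-$
with all $A_z=0$. For $x\in\fv$ put $C=A_x\in\h^+$. Then $C_z=0$ by
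\eqref{coc}. By \eqref{even}, each $C_y$ with $y\in\fv$ vanishes on $\z$. As
$C_y\in\h^-$, it is zero. Thus $A_x\in\fd$. Now \eqref{dA} says that
$B=A|_\z\neq0$ is a prolongation with $\theta_x=A_x$, a contradiction.

So $\h=\h^+$. For $C\in\h$ we get $C_y=0$ for $y\in\fv$, and then
$C_z\fv=0$ by \eqref{even}. Also $C_zz'=C_{z'}z$ by \eqref{dA}, and with
skewadjointness this gives $C_z\z=0$. Therefore $\h=\fd$.

It remains to treat the other components of $H$. Let $P\in H$ and put
$[x,y]'=P[P^{-1}x,P^{-1}y]$. By Lemma~\ref{singer},
\[ [x,y]'=[x,y]+\theta_xy-\theta_yx \]
for a linear map $\theta:\n\to\fd$. The center of the new bracket is $P\z$.
For $c\in P\z$ and $y\in\fv$, the $\z$-component of $[c,y]'=0$ is
\[ [c_\fv,y]=\theta_yc_\z. \]
If $c_\z=0$, then $c_\fv$ is central, so $c=0$. Hence $P\z$ is the graph of a
map $B:\z\to\fv$, and $\theta_yz=[Bz,y]$. For $x,y\in\fv$, the vector
$[x,y]'$ lies in this graph, so $\theta_xy-\theta_yx=B[x,y]$. Thus $B$ is a
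prolongation, and $B=0$. The two brackets therefore have the same center and
agree on $\fv$. So $P$ is an automorphism of $\n$. An isometry is determined
by its 1-jet, so the isometry with differential $P$ is an automorphism of
$N$.
\end{proof}

\begin{corollary}
If $[\n,\n]$ is nondegenerate and some $J_z$ is invertible, then
$I(N)=\Iaut(N)$.
\end{corollary}

\begin{proof}
If $\lambda=\ip{\ell}{\cdot}$ is a root, then $[k,x]=\ip kx\ell$ for
$x\in\fv$. So $\ell$ lies in $[\n,\n]_\C$ and is orthogonal to it, which is
impossible. By \eqref{JB}, a prolongation vanishes on the dense set of $z$
with $J_z$ invertible.
\end{proof}

This includes the theorem of \cite{BO} for pseudo-$H$-type, where
$J_z^2=-\ip zz I$ and $[\n,\n]=\z$. It also covers every metric with
nondegenerate center on a nonsingular algebra.

\begin{example}
Continuing Example~\ref{ex40}, we have $\dim I(N)>\dim\Iaut(N)$ although
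$[\n,\n]=\z$ is nondegenerate. So \cite[Cor.\,5.5]{CP} cannot be repaired
just by assuming in addition that the commutator is nondegenerate.
\end{example}

\begin{proposition}\label{vdef}
Let $\fv$ be positive definite. Then $B$ is a prolongation if and only if it
satisfies \eqref{JB} and $B[\n,\n]=0$. If in addition $\z$ is Lorentzian,
every prolongation is zero.
\end{proposition}

\begin{proof}
Let $B$ be a prolongation. On $\z$ we have $\theta_x=-\ad_xB$. Since
$\theta_x$ is a derivation,
$\theta_x^2|_\z=\theta_{\theta_xx}|_\z-\ad_x\theta_xB$. The first term is
skewadjoint, so $\tr_\z\theta_x^2=-\tr_\fv(\theta_xB\ad_x)$. Summing over an
orthonormal basis of $\fv$ and using \eqref{prol}, we find
\[ \sum_i\tr_\z\theta_{e_i}^2=\sum_{i,j}\ip{B[e_i,e_j]}{\theta_{e_i}e_j}
=\tfrac12\sum_{i,j}\bigl|B[e_i,e_j]\bigr|^2. \]
Now $\theta_x$ maps $\z$ into $[\n,\n]$, on which it acts as on a quotient of
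$\bigwedge^2\fv$. Its eigenvalues on $\z$ are therefore purely imaginary. So
the left side is nonpositive, and $B[\n,\n]=0$. For the converse, take
$\theta_x=0$ on $\fv$ and $\theta_xz=[Bz,x]$.

Finally, $\theta_x|_\z$ kills $[\n,\n]$, so its image lies in the null space
$[\n,\n]\cap[\n,\n]^\perp$. If $\z$ is Lorentzian, this space has dimension at
most one. A skewadjoint map has even rank, so $[Bz,x]=0$ for all $x$, and
$B=0$.
\end{proof}

\section{Lorentzian Groups}\label{lor}

Now $N$ is Lorentzian, with no restriction on its step or its center.

\begin{theorem}\label{B}
The following are equivalent.
\begin{enumerate}
\item Every isometry from $N$ onto a nilpotent Lie group with a
left-invariant metric is affine.
\item The left translations form the only nilpotent Lie subgroup of $I(N)$
that acts simply transitively.
\item $E(u)=0$ for every ray $u$.
\end{enumerate}
When they hold, $I(N)=\Iaut(N)$. When they fail, $N$ is geodesically complete
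and one of the following occurs.
\begin{enumerate}
\item[(a)] $N$ is isometric to $\R^{1,k}\times S$, where $k\ge2$ and $S$ is a
Riemannian nilpotent Lie group, and $I(N)=I(\R^{1,k})\times\Iaut(S)$.
\item[(b)] The ray with $E(u)\ne0$ is unique up to scale, and the isotropy
group is $K\ltimes\{\exp T_e: e\in E(u)\}$ with $K$ compact.
\end{enumerate}
For $e\in E(u)$, the isometries $\exp tT_e$ are all automorphisms if and only
if $\Phi e=0$.
\end{theorem}

We begin by explaining the role of the wave space.

\begin{lemma}\label{wave}
Let $u$ be a ray. Then $N$ is geodesically complete, and $T_e\in\h$ if and
only if $e\in E(u)$. For $e\in\s_0$ we have
\begin{equation}\label{Tx}
(T_e)_x=\ip xu\,T_{\Phi e}.
\end{equation}
\end{lemma}

\begin{proof}
Take $x_0$ null. The left-translated velocity $V$ of a geodesic satisfies
$\ip{\dot V}{w}=\ip{[V,w]}{V}$. Write $V=cx_0+y+\gamma u$ with
$y\perp x_0,u$. Taking $w=u$, $y$, and $x_0$ gives
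\[ \dot c=0,\qquad \ip{\dot y}{y}=c\ip{[x_0,y]}{cx_0+y},\qquad
\dot\gamma=\ip{[y,x_0]}{cx_0+y}. \]
So $y$ and $\gamma$ grow at most exponentially. Hence $V$, and with it the
geodesic, exists for all time.

Let $e\in\s_0$ and $A=T_e$. The left side of \eqref{dA} is zero for
$x,y\in u^\perp$. For $x=x_0$ and $y\in u^\perp$ it is
\[ -\ip{[x_0,y]}{e}u-[e,y]=-\ip{\Phi e}{y}u=T_{\Phi e}y. \]
This proves \eqref{Tx}. For $e\in E(u)$, both sides of \eqref{coc} then
vanish, so $T_e\in\h$ by Lemma~\ref{build}.

Conversely, let $F=\{e\in\s:T_e\in\h\}$. For $y\in u^\perp$, the map
$\Lambda_y$ induces the Levi-Civita map $\bar\Lambda_y$ of $\s$, and
$(T_e)_y=-T_{\bar\Lambda_ye}$. By Lemma~\ref{singer}, $F$ is
$\bar\Lambda$-invariant. So is $F^\perp\subseteq\s$, and both are
subalgebras. For $y\in F^\perp$, the map induced by $\ad_y$ on
$\s/F^\perp\cong F$ is the skewadjoint map $\bar\Lambda_y|_F$, so it vanishes.
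The same holds with $F$ and $F^\perp$ exchanged. Hence $[F,F^\perp]=0$.

Since $u$ is parallel, the 4-tensor $R$ vanishes when any argument is $u$. For
$e\in F$ and $y_i\in u^\perp$, evaluating $T_e\cdot R=0$ at
$(x_0,y_1,y_2,y_3)$ gives $R(e,y_1,y_2,y_3)=0$. On $u^\perp$ the tensor $R$ is
the curvature of $\s$. So the direct factor $F$ is flat, and it is abelian by
Theorem~\ref{wolf}. Thus $F\subseteq\s_0$. Finally, $\Phi F\subseteq F$ by
\eqref{Tx} and Lemma~\ref{singer}.
\end{proof}

\begin{lemma}\label{nullvec}
Let $u\ne0$ be null and put $\Sigma x=\Lambda_xu$. If $\Sigma u=0$ and
$\Sigma u^\perp\subseteq\R u$, then $[\n,\n]\perp u$, the map $\Sigma$ is
selfadjoint, and $[u^\perp,u]=0$. If $\Sigma=0$, then $u$ is a ray.
\end{lemma}

\begin{proof}
We have $\ip{[x,y]}{u}=\ip{x}{\Sigma y}-\ip{\Sigma x}{y}$. Hence $u^\perp$ is a
subalgebra, so it contains $[\n,\n]$, and the same formula shows that $\Sigma$
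is selfadjoint. The map $\ad_u=\Lambda_u-\Sigma$ induces a skewadjoint map on
$u^\perp/\R u$, which must vanish. So $[y,u]\in\R u$ for $y\in u^\perp$, whence
$[y,u]=0$. If $\Sigma=0$, then $\ad_u$ is skewadjoint of rank at most one, and
therefore zero.
\end{proof}

We now divide according to the structure of $H$. Suppose $H$ is reductive.
It is then stable under conjugation by the reflection in some timelike vector
$\tau$. Its Cartan decomposition is $H=K\exp(\tau\wedge Y)$, where
$Y\subseteq\tau^\perp$ is a subspace and the compact group $K$ preserves
$\R\tau$ and $Y$. Put
\[ \m=\R\tau\oplus Y,\qquad \w=\m^\perp,\qquad k=\dim Y. \]
Then $H$ preserves $\m$ and $\w$, and $\so(\m)\subseteq\h$.

\begin{proposition}\label{small}
If $H$ is reductive and $k\le1$, then statements {\rm1} and {\rm3} of
Theorem~\ref{B} hold.
\end{proposition}

\begin{proof}
Here $\h$ has no nonzero nilpotent element, so statement 3 follows from
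Lemma~\ref{wave}. Let $f:N\to N'$ be an isometry onto a nilpotent group with
$f(1)=1$, and let $P$ be its differential at $1$.

If $k=0$, then $H$ is compact. An $H$-invariant definite inner product gives a
Riemannian metric on $N$ that is preserved by $I(N)$. Its image under $f$ is
preserved by $I(N')$, so it is left-invariant. Theorem~\ref{wolf} applies.

Let $k=1$. Then $\h$ contains a boost $b$ with $bu_\pm=\pm u_\pm$ and $b\w=0$,
where $u_\pm$ are null vectors spanning $\m$. Also $b$ is central in $\h$.
Decompose $\so(\n)=\so_{-1}\oplus\so_0\oplus\so_1$ under $\ad b$. By
Lemma~\ref{singer}, $[b,\Lambda_x]-\Lambda_{bx}\in\so_0$. Therefore
\[ \Lambda_y\in\so_0\quad(y\in\w),\qquad
\Lambda_{u_\pm}\in\so_0\oplus\so_{\pm1}. \]
Thus $\Lambda_y$ preserves $\w$ and both lines $\R u_\pm$, while
$\Lambda_{u_\pm}$ preserves $\R u_\pm$ and $u_\pm^\perp=\R u_\pm\oplus\w$. It
follows that $\w$ and $u_\pm^\perp$ are subalgebras, so
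$[\n,\n]\subseteq u_+^\perp\cap u_-^\perp=\w$. Moreover, $\ad_{u_\pm}$ induces
a skewadjoint map on $u_\pm^\perp/\R u_\pm$. This map vanishes, so
$[\w,u_\pm]\subseteq\R u_\pm$ and hence $[\w,\m]=0$.

The same conclusions hold for $N'$, whose group is $H'=PHP^{-1}$. The space
$\m$ is determined by $\h$, as the span of the eigenvectors with nonzero real
eigenvalues. Applying this to every $L_{f(g)}^{-1}fL_g$, we see that $f$
carries the left-invariant distributions $\m,\w$ to $\m',\w'$. By
Theorem~\ref{wolf} for the leaves $\exp\w$ and $\exp\w'$, the map $P$
preserves the bracket on $\w$. The bracket $\m\times\m\to\w$ is the
integrability tensor of the distribution $\m$, so $P$ preserves it too. Thus
$P$ is a Lie algebra isomorphism. The corresponding group isomorphism is an
isometry with the same 1-jet as $f$, so it equals $f$.
\end{proof}

The next case is related to two known results. Irreducible Lorentzian
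isotropy forces constant curvature \cite{Z}, and a flat Lorentzian nilpotent
group has a ray \cite{AM}.

\begin{proposition}\label{big}
If $H$ is reductive and $k\ge2$, then $E(u)\ne0$ for some ray $u$, and
alternative {\rm(a)} holds.
\end{proposition}

\begin{proof}
For $A\in\so(\m)$, each $A_x$ preserves $\m$. This says that the form
$\ip{\Lambda_xy}{w}$ on $\n\times\m\times\w$ is $\so(\m)$-invariant. So it
vanishes for $x\in\w$, and equals $\ip xy\xi(w)$ for $x\in\m$, with
$\xi\in\w^*$. Hence $\w$ is a subalgebra. Since
$\ip{[w,x]}{x}=\ip{\Lambda_xx}{w}$, the trace of $\ad_w$ on $\n/\w$ is
$(k+1)\xi(w)$. Therefore $\xi=0$, and the distributions $\m$ and $\w$ are
parallel.

Let $\rho_x=\Lambda_x|_\m$, and let $\bar x$ be the $\m$-component of $x$. The
parallel splitting and the $\so(\m)$-invariance of $R$ give a constant
$\kappa$ with
\[ [\rho_x,\rho_y]z-\rho_{[x,y]}z=\kappa(\ip yz\bar x-\ip xz\bar y)
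\qquad(x,y\in\n,\ z\in\m). \]
Together with $\rho_x\bar y-\rho_y\bar x=\overline{[x,y]}$, this shows that
\[ x\cdot z=\rho_xz-\kappa\ip xz\varepsilon,\qquad x\cdot\varepsilon=\bar x \]
defines a representation of $\n$ on $\m\oplus\R\varepsilon$. Its set of
weights is stable under negation. Indeed, if $\kappa\neq0$, it is orthogonal
for $\ip\varepsilon\varepsilon=1/\kappa$. If $\kappa=0$, then $\m$ is an
orthogonal submodule with trivial quotient.

Let $\lambda$ be any weight. Choose nonzero complex linear forms $f_\pm$ with
$f_\pm(x\cdot v)=\pm\lambda(x)f_\pm(v)$. Taking $v=\varepsilon$ gives
$f_\pm(\bar x)=\pm\lambda(x)f_\pm(\varepsilon)$. So we may normalize
$f_\pm(\varepsilon)=1$, and then $f_\pm=\pm\lambda$ on $\m$ and
$\lambda(x)=\lambda(\bar x)$. Taking $v=z\in\m$ gives
\[ \pm\lambda(\rho_xz)-\kappa\ip xz=\lambda(x)\lambda(z). \]
Adding the two equations yields $-\kappa\ip xz=\lambda(x)\lambda(z)$. Comparing
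ranks on $\m$, we get $\kappa=0$ and $\lambda=0$.

Thus $\rho$ is a representation by nilpotent maps. Its common kernel is
either all of $\m$ or degenerate, for otherwise Engel's theorem would give a
further vector of the kernel in its orthogonal complement. So the kernel
contains a null vector $u\ne0$, which is a ray by Lemma~\ref{nullvec}. Since
$k\ge2$, the algebra $\so(\m)$ contains some $T_e\ne0$. By Lemma~\ref{wave},
$E(u)\neq0$ and $N$ is complete.

Wu's theorem now gives $N\cong\R^{1,k}\times S$ with $S=\exp\w$. As $H$
preserves $\m$, every isometry preserves this product. Finally,
$I(S)=\Iaut(S)$ by Theorem~\ref{wolf}.
\end{proof}

For general homogeneous spaces, isotropy that preserves a null line is much
less rigid than irreducible isotropy; see the discussion in \cite{GL}. For
nilpotent groups it can be analyzed directly.

\begin{proposition}\label{nonred}
If $H$ is not reductive, then $E(u)\neq0$ for some ray $u$, and alternative
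{\rm(b)} holds.
\end{proposition}

\begin{proof}
Let $U\ne1$ be the unipotent radical of $H$. As in the preceding proof, the
space fixed by $U$ is degenerate. It therefore contains exactly one null line
$L=\R u$, and $H$ preserves $L$. The nilpotent elements of $\so(\n)$ that kill
$u$ are the $T_e$. So $U=\{\exp T_e:e\in F\}$, where
$F=\{e\in u^\perp/L:T_e\in\h\}\neq0$.

We claim that $\h u=0$. Suppose $C\in\h$ has $Cu=u$. The eigenvalues of $C$
are $1$, $-1$, and purely imaginary numbers. The hyperbolic part of its real
Jordan decomposition is then a boost $b$ with $bu=u$, and $b\in\h$ because $H$
is algebraic. Take $0\ne e\in F$, represented in $\ker b$. Then $b$ and $T_e$
span a Borel subalgebra of the copy of $\so(1,2)$ acting on
$\operatorname{im}b\oplus\R e$. A tensor killed by a Borel subalgebra of
$\so(1,2)$ is killed by all of $\so(1,2)$. So this copy lies in $\h$. It does
not preserve $L$, a contradiction.

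Hence $H$ acts on $L$ by $\pm1$, and $H/U$ is a closed subgroup of
$\{\pm1\}\times O(u^\perp/L)$. Thus $H=K\ltimes U$ with $K$ compact. The Lie
algebra of $K$ kills $u$ and some timelike vector, so it kills a null vector
$x_0$ with $\ip{x_0}u=1$. Identify $u^\perp/L$ with $\{u,x_0\}^\perp$, and
write this space as an orthogonal sum $F\oplus W$. Then
\begin{equation}\label{hact}
\h u=0,\qquad \h x_0\subseteq F,\qquad \h F\subseteq F\oplus L.
\end{equation}

Put $\Sigma x=\Lambda_xu$, which lies in $u^\perp$. Let $A=T_e$ for an
arbitrary unit vector $e\in F$. Then $Ax_0=e$, $Ae=-u$, $AW=0$, and
$Au^\perp\subseteq L$. By Lemma~\ref{singer} and \eqref{hact},
\[ 0=A_xu=A\Sigma x-\Sigma Ax. \]
Consequently $\Sigma e=A\Sigma x_0\in L$ and $\Sigma u=-A\Sigma e=0$. For
$y\in W$ we get $A\Sigma y=0$, so $\Sigma y\perp e$. Also
\[ A_ye=A\Lambda_ye+\Sigma y. \]
Both $A_ye$ and $A\Lambda_ye$ lie in $F\oplus L$, so $\Sigma y$ does too.
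Since $e$ was arbitrary, $\Sigma y\in L$. Thus $\Sigma u^\perp\subseteq L$. By
Lemma~\ref{nullvec}, $[\n,\n]\perp u$, $[u^\perp,u]=0$, and $\Sigma$ is
selfadjoint.

It remains to show that $[x_0,u]=0$. Equation \eqref{dA} for the pair $x_0,e$
reads
\[ A[x_0,e]+[x_0,u]=A_{x_0}e-A_ex_0, \]
so $[x_0,u]\in F\oplus L$ by \eqref{hact}. By \eqref{koszul},
$\ip{[x_0,u]}{e}=2\ip{\Sigma x_0}{e}$. But
\[ \ip{\Sigma x_0}{e}=\ip{\Sigma e}{x_0}=\ip{A\Sigma x_0}{x_0}
=-\ip{\Sigma x_0}{e}. \]
Hence $[x_0,u]\in L$, and so $[x_0,u]=0$.

Therefore $u$ is a ray. By Lemma~\ref{wave}, $F=E(u)$ and $N$ is complete, so
$H$ is the isotropy group. Any other ray with nonzero wave space would give a
null rotation in $\h$ that does not preserve $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Propositions~\ref{small}, \ref{big}, and \ref{nonred} cover all possibilities
for $H$. They show that statement 3 implies statement 1, and that (a) or (b)
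holds when statement 3 fails. Statement 1 clearly gives $I(N)=\Iaut(N)$. The
last sentence of the theorem follows from \eqref{Tx}.

Assume statement 1, and let $N'\subseteq I(N)$ be nilpotent and simply
transitive. The orbit map $\varphi:N'\to N$, $\varphi(g)=g(1)$, is an isometry
for a left-invariant metric on $N'$, so it is an isomorphism. Then
$g\varphi(g')=\varphi(gg')=\varphi(g)\varphi(g')$, so $g$ is a left
translation. This is statement 2.

Finally, suppose $0\ne e\in E(u)$. We show that statement 2 fails. If
$\Phi e\ne0$, some isometry $\exp tT_e$ is not affine. Conjugating the left
translations by it gives a second simply transitive nilpotent group.

If $\Phi e=0$, the maps $\varphi_t=\exp tT_e$ are isometric automorphisms. Let
$\chi:N\to\R$ be the homomorphism with differential $\ip{\cdot}{u}$. It is
invariant under $\varphi_t$, so the isometries $L_g\varphi_{\chi(g)}$ form a
group. This group is simply transitive and is not the group of left
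translations. Its Lie algebra is $\n$ with the bracket
\[ [x,y]+\ip xuT_ey-\ip yuT_ex=[x,y]+\bigl(\ip yu\ip xe-\ip xu\ip ye\bigr)u. \]
This is a central extension of $\n/\R u$, and so it is nilpotent.
\end{proof}

In particular, $I(N)=\Iaut(N)$ for every Lorentzian nilpotent group whose
center contains no null vector, and for every one that is geodesically
incomplete.

\begin{example}
We continue Example~\ref{exL}. In (a), no nonzero $T_e$ is a derivation. In
(b), each of $T_{e_2},\dots,T_{e_r}$ generates isometries that are not affine,
while $T_{e_1}$ generates automorphisms. For $r=2$ these are the two Killing
fields vanishing at $1$ that were found in \cite{CP} by solving Killing's
equation. In (c), $I(N)=\Iaut(N)$ although the center is degenerate.
\end{example}

Combining the two theorems shows that the example of \cite{BO} lies inside
every Lorentzian counterexample to \cite[Cor.\,5.5]{CP}.

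\begin{corollary}
Let $N$ be Lorentzian and 2-step, with nondegenerate center. Then
$I(N)\ne\Iaut(N)$ if and only if $\fv$ contains a plane $\Pi$ such that
$[\Pi,\Pi^\perp]=0$ and $[\Pi,\Pi]$ is a null line orthogonal to $[\n,\n]$.
\end{corollary}

\begin{proof}
If $\z$ contains no null vector, there is no such plane, and
$I(N)=\Iaut(N)$ by Theorem~\ref{B}. Otherwise $\z$ is Lorentzian and $\fv$ is
positive definite. By Theorem~\ref{A} and Proposition~\ref{vdef},
$I(N)\neq\Iaut(N)$ if and only if there is a root.

A root is purely imaginary, so it is $i\ip u\cdot$ for some nonzero $u\in\z$
orthogonal to $[\n,\n]$. Writing $k=e_1-ie_2$, its equation becomes
\[ J_ze_1=\ip uze_2,\qquad J_ze_2=-\ip uze_1. \]
After rescaling, $e_1,e_2$ are orthonormal. These equations then say exactly
that $[e_1,e_2]=u$ and that $\Pi=\operatorname{span}\{e_1,e_2\}$ commutes with
$\Pi^\perp$. In that case $u\in[\n,\n]$, so $u$ is null.
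\end{proof}

\end{document}
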